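# Long-run averages of VASS counters: where undecidability begins

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chatterjee, Henzinger and Otop state that the multi-dimensional long-run average problem for natural-valued VASS is undecidable. Their definition averages each counter only over visits to selected states. We show that this feature is essential: when averages are taken over all steps, the problem is decidable and Ackermann-complete. With selected states, it is undecidable already for one measured counter in dimension six. We also show that the expected average problem under the relaxed semantics is undecidable with two counters. These results answer two open questions of the same authors.

## 1. Problems and results

A *d*-dimensional VASS V has a finite state set Q and finitely many transitions (q,δ,q′) with δ∈ℤ^d. A configuration x is a state together with a vector in ℕ^d. We write x(i) for its i-th counter and x+u for its shift by u. Runs keep all counters nonnegative, and →* denotes reachability. The *effect* of a path is the sum of its updates. We often use monotonicity: a run shifted by u≥0 is a run. The norm ‖·‖ is the 1-norm.

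Fix a set S_i⊆Q of *selecting states* for counter i. For a run ρ=x_0…x_n, let N_i(ρ) be the number of positions t<n whose state is in S_i, and let C_i(ρ) be the sum of x_t(i) over these positions. For an infinite run that visits S_i infinitely often, LimAvg_i is the lim inf of C_i/N_i over its prefixes.

**The average problem.** Given V, an initial configuration x_0, a number k≤d of *measured* counters, sets S_1,…,S_k and rationals λ_1,…,λ_k≥0, is there an infinite run from x_0 on which each LimAvg_i is defined and at most λ_i? The problem of [2] is the case k=d.

**The expected average problem, relaxed semantics** [2]. Each state carries a probability distribution on its outgoing transitions. The random path is conditioned on never making a counter negative. Is E[LimAvg_i]<λ_i for all i?

### Previous results

The best results I know for natural-valued VASS are due to Chatterjee, Henzinger and Otop.

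* In [1], they prove decidability for the average of a single cost a·x when all coefficients of a are positive. They leave open the case of a general "uniform cost" a∈ℕ^d. For state-dependent coefficients they prove undecidability.
* In [2], they state that the average problem is undecidable, using several measured counters with different selecting sets.
* Also in [2], they prove that the relaxed expected average problem is EXPSPACE-hard, solve the strongly connected case with finite value, and leave decidability open.

For the probabilistic model, it is also known that the survival probability can be tested for positivity and approximated [3].

### New results

**Theorem 1.** The average problem is decidable and Ackermann-complete for instances in which each S_i meets every cycle of the control graph. Hardness holds already when all S_i=Q, both for k=1 and for k=d.

A cost a·x with a∈ℕ^d can be kept in an extra counter. Theorem 1 therefore answers the question of [1], even for any number of simultaneous uniform costs.

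**Theorem 2.** With unrestricted selecting sets, the average problem is undecidable for d=6, k=1 and λ_1=1. It is also undecidable for d=k=6 with one common selecting set and all thresholds equal to 1.

This strengthens the undecidability theorem of [2] and fills a gap in its proof. The reduction there replaces "a sum of costs has limit-average 0" by "each summand has limit-average 0". These conditions are not equivalent for lim inf. A run that alternates between counter values (0,1) and (1,0), staying for rapidly growing periods, has both limit-averages 0, although the sum is always 1.

**Theorem 3.** The relaxed expected average problem is undecidable for d=2, S_1=S_2=Q and the fixed thresholds (195/112, 1). This holds even for instances whose survival probability is exactly 28/75.

This answers the question of [2].

To prove Theorem 1, we separate the k objectives (Section 3), bound the values a measured counter needs to take (Section 4), and give a certificate that can be checked by reachability (Section 5). Sections 6 and 7 prove Theorems 2 and 3.

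## 2. Tools

In Sections 2–5, *computable* means computable in primitive recursive time.

**(F1) Arithmetic.** A semilinear representation of a Presburger-definable set is computable. In particular, finite definable sets can be listed. A solvable integer linear system has a solution of computably bounded size.

**(F2) Graver bases.** Write u⊑v if each u(j) lies between 0 and v(j). The ⊑-minimal nonzero elements of a subgroup Λ≤ℤ^d form its *Graver basis*. This set is finite by Dickson's lemma and computable by (F1). By repeated subtraction, every v∈Λ is a sum of Graver elements g⊑v, with all partial sums between 0 and v. In particular, the nonnegative Graver elements generate Λ∩ℕ^d.

**(F3) Reachability.** VASS reachability is Ackermann-complete under primitive recursive reductions [4,5,6].

A *run system* asks for a given finite number of runs in given VASS whose endpoints and transition counts jointly satisfy a Presburger formula. Run systems reduce to reachability in the standard way. Perform each run on its own counters, and record its start values and transition counts in extra counters. Then subtract a member of the semilinear set defined by the formula, and ask for zero.

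**(F4) Mutual reachability.** Write x∼y if x→\*y→\*x. Leroux proved that ∼ has a Presburger formula computable in elementary time [7]. He also proved that mutually reachable configurations are joined by runs of length at most doubly exponential in the size of the system and the two configurations [8]. These results are stated for Petri nets; a VASS is encoded with one place per state.

We also need a variant of Rackoff's argument [9].

**Lemma 4.** Given n,d,A,θ≥1, one can compute g with the following property. Take a VASS with at most n states, at most d counters and update entries in [−A,A]. Suppose that on some run from x each counter is at least g at some time, possibly at different times. Then x reaches a configuration with all counters at least θ.

*Proof.* Put l_0=0, g_r=θ+A·l_{r−1} and l_r=n·g_r^r+l_{r−1}. We show by induction that with r counters the bound g_r suffices and gives a run of length at most l_r. The case r=0 is trivial.

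Let y be the first configuration in which some counter j is at least g_r. After removing repeated configurations, x reaches y in at most n·g_r^r steps. Every other counter reaches g_r at or after y, and the sequence g_r is nondecreasing. Ignoring j, induction gives a path from y of length at most l_{r−1} that makes the other counters at least θ. Along this path, j stays at least g_r−A·l_{r−1}=θ. Take g=g_d. ∎

## 3. Separating the objectives

Different lim inf conditions can be served at different times. However, serving one objective may leave a surplus in the counters measured by the others. We show that this surplus can be confined to one of finitely many lattices, within which it can always be cleared from any chosen measured counter.

The proof borrows the projections and lattices of Leroux [7,8]. Qualitative "infinitely often" conditions for Petri nets were decided by Jančar [10].

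For Λ≤ℤ^d, put M=Λ∩ℕ^d and M_i={u∈M : u(i)=0}.

**Proposition 5.** One can compute a finite family 𝓛 of subgroups of ℤ^d such that the instance is positive if and only if there are Λ∈𝓛 and configurations a_1,…,a_k satisfying:

* **(P1)** x_0→\*a_1→\*…→\*a_k→\*a_1+w for some w∈M.
* **(P2)** For each i and each u∈M, there is u′∈M_i with a_i+u→\*a_i+u′.
* **(P3)** For each i, we have a_i(i)≤λ_i+1. Moreover, for every ε>0, some run ρ from a_i to a configuration in a_i+M_i has C_i(ρ)<(λ_i+ε)N_i(ρ).

*Proof of sufficiency.* Suppose we are at a_i+u with u∈M. By (P2), move into a_i+M_i. Now repeat a run given by (P3). Every repetition is shifted by a vector of M_i, so it has the same values of counter i. After enough repetitions, the average of counter i over the entire history is below λ_i+ε.

By (P1), continue into a_{i+1}+M, with indices taken cyclically. Doing this forever with ε→0 gives the required run.

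*Definition of 𝓛.* Let A≥1 bound the absolute values of the update entries. For b∈ℕ, a *b-graph* is a strongly connected graph F with vertices in Q×{0,…,b}^X, for some set X of counters. Its edges are labelled by transitions of V that act correctly on the state and on X. It has at most n(b)=|Q|(b+1)^d vertices.

Let Λ(F) be the group generated by the effects of the simple cycles of F. It contains the effect of every closed walk, and its elements vanish on X.

By (F1) and (F2), we can compute ℓ(b)≥1 with the following property. Let F be a b-graph, Y a set of counters, and e a Graver element of the projection Λ(F)|_Y. If some closed walk using all edges of F has Y-effect e, then one of length at most ℓ(b) does. Indeed, by Euler's theorem such walks correspond to positive integer solutions of a linear system.

Let G(b)>b be at least the bound of Lemma 4 for n(b), d, A and θ=A(ℓ(b)+n(b)). Put b_0=0 and b_{s+1}=G(b_s). Let 𝓛 consist of Λ(F) for all b_d-graphs F.

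*Proof of necessity.* Let x_0x_1… be a run meeting all thresholds, and put m_j=lim sup_t x_t(j). One of the d+1 intervals (b_s,b_{s+1}], 0≤s≤d, contains no m_j. Put b=b_s and X={j : m_j≤b}. Every counter outside X exceeds G(b) infinitely often.

Project the run onto the state and X. The edges used infinitely often form a b-graph F, and from some time on the run follows F. Take Λ=Λ(F).

Fix i. Call a position t *low* if its state is in S_i and x_t(i)≤λ_i+1. There are infinitely many low positions. If a prefix has average at most λ_i+1, cutting it back to its last low position does not increase its average. Hence there is an infinite set T_i of low positions along which the prefix averages have lim sup at most λ_i.

Thin out T_i so that it lies in the part of the run that follows F, the state is constant on T_i, and each counter is either constant or strictly increasing on T_i. Let J_i be the set of constant counters. Then X∪{i}⊆J_i.

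Choose t_1<…<t_k with t_i∈T_i, and put a_i=x_{t_i}. For t∈T_i with t>t_i, the segment from t_i to t is a closed walk of F. Its effect is zero on J_i and strictly positive elsewhere, so it lies in M_i. This gives (P1). It also gives (P3), because the cost and count of the segment differ from those of the prefix by bounded amounts.

It remains to prove (P2). Fix i and u∈M. Choose a segment α as above, long enough to use every edge of F and to see every counter outside X exceed G(b). Let o be the vertex of F corresponding to a_i. Put Y=J_i∖X and v=a_i|_Y, and regard F as a VASS with counters Y. In this VASS, α is a run from (o,v) to itself.

*Claim.* If y,y′∈ℕ^Y have all entries at least Aℓ(b), and y′−y∈Λ|_Y, then (o,y)→\*(o,y′).

To see this, write a Graver element e of Λ|_Y as the Y-effect of an integer combination of cycles. Adding a large multiple of the edge counts of α makes all multiplicities positive without changing the Y-effect. Thus e is the Y-effect of a closed walk at o of length at most ℓ(b). Now decompose y′−y by (F2) and concatenate the corresponding walks. Each walk starts at a vector between y and y′, so it is executable. This proves the claim.

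Apply Lemma 4 to α, and then return to o in at most n(b) steps. Do the same in the reversed VASS. We obtain y and y′ with all entries at least Aℓ(b) such that (o,v)→\*(o,y) and (o,y′)→\*(o,v). Both y−v and y′−v lie in Λ|_Y. By monotonicity and the claim,

(o, v+u|_Y) →\* (o, y+u|_Y) →\* (o,y′) →\* (o,v).

This is a closed walk β of F whose effect equals −u on J_i. Started from a_i+u, it keeps the counters of J_i nonnegative. The segment α has effect zero on these counters and strictly increases all others. So, for large r, the path α^rβ is a run of V from a_i+u. It ends at a_i+u′, where u′∈Λ is zero on J_i and nonnegative elsewhere. Hence u′∈M_i. ∎

## 4. Bounding a measured counter

Fix Λ and i, and drop the index i from C, N and λ. Assume now that S_i meets every control cycle. Call h(x)=x(i) the *height* of x. The height of a run is the maximum height on it. Put L=⌈λ⌉+1.

Form V⁺ by adding, at every state, a *silent* loop with update −g for each g in a computed finite generating set of M_i. Silent steps contribute to neither C nor N, and they do not change the height. They only decrease counters, so they can always be postponed to the end of a run.

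Thus, for a configuration a with h(a)≤λ+1, condition (P3) is equivalent to:

(∗) For every ε>0, some run ρ of V⁺ from a to a has C(ρ)<(λ+ε)N(ρ).

In this section ∼ refers to V⁺, and Δ≥1 bounds the norms of its updates.

**Lemma 6.** One can compute c≥1 such that, whenever x∼y:

1. some run from x to y has length at most c(‖x−y‖+1) and height at most max(h(x),h(y))+cΔ;
2. if h(y)<h(x), then some x′ with h(x′)<h(x) is joined to x in both directions by runs of length at most c.

*Proof.* Consider pairs (x,y) with x∼y and x≠y. Put (x̄,ȳ)≼(x,y) if corresponding states agree, x̄≤x, and ȳ−x̄⊑y−x. By Dickson's lemma there are finitely many minimal pairs. By (F1) and (F4), we can compute them and bound the lengths of their connecting runs.

Given (x,y), choose a minimal pair (x̄,ȳ) below it, and shift its run by x−x̄. This leads from x to some x_1∼x that has the state of y and lies coordinatewise between x and y. Repeat from (x_1,y) until y is reached. After the first move the states agree, so every further move strictly decreases the distance to y. This proves (1).

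For (2), the set {x : x∼y for some y with h(y)<h(x)} is upward closed and Presburger-definable. Compute its minimal elements and one witness y for each. Bound the connecting runs by (F4), and shift them. ∎

The next bound is independent of a, which is what makes it useful.

**Lemma 7.** One can compute K such that the following holds whenever h(a)≤L and 0≤μ≤L. Every run of V⁺ from a to a can be replaced by one of height at most K without increasing C−μN.

*Proof.* Put n=|Q|+1 and define, in this order,

* c_1=cΔ(L+cΔ),
* H=L+n(c_1+1),
* c_2=2cH(H+cΔ)+c(2cΔH+1)(L+cΔ),
* K=H+Δ(c+c_2+H).

Postpone all silent steps to the end. Consider an *excursion*: a segment of length ℓ≥2 from x to y, with h(x),h(y)≤H and all interior heights above H. It has no silent steps. Any n consecutive positions in it contain a control cycle and hence a selecting state. Its contribution to C−μN is therefore at least

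(H−L)⌊(ℓ−1)/n⌋−L ≥ (c_1+1)ℓ−H.

We construct a detour from x to y. We have x∼y∼a and h(a)≤L. By at most H applications of Lemma 6(2), x is joined in both directions to some x′ with h(x′)≤L. These runs have length at most cH and height at most H+cΔ. Obtain y′ from y in the same way. Then x′∼y′ and ‖x′−y′‖≤Δ(ℓ+2cH).

Go from x to x′, then to y′ by Lemma 6(1), and then to y. This detour has height at most H+cΔ, and it satisfies

C−μN ≤ C ≤ 2cH(H+cΔ)+c(Δ(ℓ+2cH)+1)(L+cΔ) = c_1ℓ+c_2.

If ℓ≥c_2+H, the detour is no worse than the excursion, and we substitute it. Every shorter excursion already has height at most K. ∎

Let V^K be V⁺ restricted to heights at most K, with the height also recorded in the control state. By Lemma 7 with μ=λ+ε and ε≤1, condition (∗) holds in V⁺ if and only if it holds in V^K. In V^K, both C and N are linear functions of the transition counts.

## 5. A finite certificate

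**Lemma 8.** Condition (∗) holds at a in V^K if and only if there are p∈ℕ^d, a run from a to a+p, and a run

σ_0 γ_1 σ_1 … γ_{d+1} σ_{d+1}

from a+p to a, such that:

* each γ_s is a possibly empty closed walk of the control graph of V^K, whose effect vanishes outside the support of p;
* the effects of the γ_s sum to zero;
* ΣN(γ_s)≥1 and ΣC(γ_s)≤λΣN(γ_s).

*Proof.* Suppose these runs exist, and replace each γ_s by γ_s^n. The resulting path is executable from a+rp for sufficiently large r, because the repetitions have no effect outside the support of p. It ends at a+(r−1)p. Append the run of effect p to obtain a closed run at a+rp.

For large n, this closed run has average below λ+ε. Fix such an n and a suitable r. Go from a to a+rp, repeat the closed run sufficiently often, and return to a. This proves (∗).

Conversely, assume (∗). Let D be the mutual reachability class of a in V^K, and let U be the set of counters that are unbounded on D. For j∈U, Dickson's lemma gives x,x+u∈D with u≥0 and u(j)>0. Then a+u∼x+u∼a. Summing these vectors gives p_0≥0 with a∼a+p_0. Its support contains U. It equals U because every a+rp_0 lies in D.

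Project D and its internal steps onto the state and the counters outside U. This gives a finite graph. Consider the linear program with one variable z_γ≥0 for each simple cycle γ of this graph:

minimize Σz_γC(γ), subject to Σz_γ·effect(γ)=0 and Σz_γN(γ)=1.

Decomposing the runs in (∗) into simple cycles shows that the optimum is at most λ. The objective is nonnegative, so the optimum is attained at a rational vertex with at most d+1 nonzero entries. Clear denominators, and let the γ_s be the corresponding powers of cycles.

Take a closed run at a that visits a configuration of D above the base vertex of each γ_s, and insert the γ_s there. The resulting path has effect zero and keeps the counters outside U nonnegative. It is therefore executable from a+p, where p=rp_0 and r is large. Append a run from a+p to a. ∎

**Proof of Theorem 1.** Enumerate Λ∈𝓛. By monotonicity, it suffices to check (P2) for a finite generating set of M. By Lemmas 7 and 8, each instance of (P3) is a run system. Hence the existence of a_1,…,a_k satisfying (P1)–(P3) is a computable run system. Proposition 5 and (F3) give the Ackermann upper bound.

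For hardness we adapt the reduction of [1]. Take a reachability instance (q,0)→\*(q′,0), and add a counter z equal to one plus the sum of the others. Add a transition from q′ to a fresh sink that decrements z. The sink has only a zero loop.

Over all steps, z has limit-average 0 exactly when the run enters the sink with all counters zero. So threshold 0 gives a reduction, whether we measure z alone or all counters. ∎

## 6. Proof of Theorem 2

Verifying zero tests by counting transferred tokens is an idea from [11]. A limit-average, however, cannot detect errors of vanishing relative size, so we need a simulation that tolerates them.

Take a deterministic two-counter machine started with zero counters. Each rule has a source state, a target state, a set of counters required to be zero, and an update (α,β) with |α|+|β|≤1. A rule may not make a counter negative. It is undecidable whether the machine runs forever [12].

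### Construction

The VASS has four *data counters*, a credit counter r and the measured counter z, all initially zero. The data counters play roles X,Y,W,E, and the control state records the assignment of roles. Each transition that changes the data counters changes z by the same total. Thus z=X+Y+W+E, except inside *pay* below.

Selecting states occur only in two operations:

* **pay:** add 2 to z, visit a selecting state once, and subtract 2 from z;
* **cash:** subtract 1 from r and visit a selecting state once.

The VASS repeats the following *round*. Here "loop" means "repeat any number of times".

1. Loop {W+=1}. Set the simulated state to the initial state.
2. Any number of times, choose a rule leaving the simulated state, move to its target state, and do the following:
   * pay;
   * unless the rule tests counter 1 for zero, loop {X−=3, E+=1, r+=3};
   * unless the rule tests counter 2 for zero, loop {Y−=3, X+=1, r+=3};
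   * loop {W−=3, Y+=1, E+=α, X+=β, r+=3};
   * give the roles X,Y,W,E to the counters that had roles E,X,Y,W, respectively.
3. Pay. For each data counter, loop {decrement it}. Then loop {cash}.

Machine counters (a,b) are meant to be encoded by X=aW, Y=bW and E=0.

### If the machine runs forever

Start a round with W=3^n, and simulate n steps, exhausting every loop. The encoding stays exact, and each step earns credit equal to the data total at its pay. At the last pay the data total is at most n+1. Empty the data counters and cash all credit with z=0.

For n≥1, this round has N≥3^n and C−N≤2(n+1). Using rounds with sufficiently fast-growing n gives limit-average at most 1 for z.

The same bound follows for the data counters, since they never exceed z. To obtain it for r as well, insert sufficiently long blocks of empty rounds between these rounds, choosing each n after the preceding block. An empty round has one selected position, at which r=0.

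### If the machine stops

Choose τ such that the machine has no computation of τ steps. Consider any round that reaches its last pay after n simulated steps.

Let v_j=(X_j,Y_j,W_j,E_j) be the data vector at pay number j, for 0≤j≤n, and put z_j=‖v_j‖. For j<n, let e_j be z_j minus the credit earned in step j. Put e_n=z_n. Finally, put P=Σz_j and D=Σe_j. The round earns credit P−D.

If the three loops of step j run n_1,n_2,n_3 times, then

v_j=3(n_1,n_2,n_3,0)+f_j, where f_j≥0 and ‖f_j‖=e_j.

Define Φ_j(X,Y,W,E)=(X+αW, Y+βW, W, 0)/3, using the update of rule j. This linear map has norm at most 2/3. The vector v_{j+1} equals Φ_j(v_j−f_j) plus a permutation of f_j. Therefore

‖v_{j+1}−Φ_jv_j‖≤2e_j and z_{j+1}≤(2z_j+e_j)/3.  (1)

Let B be the amount added in part 1 of the round, and let G be the data total left by the previous round. Then z_0=B+G. Summing the second inequality in (1) gives

P≤3(B+G)+D.  (2)

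Let (a_j,b_j)∈ℤ² be the sum of the updates of the first j chosen rules. The first inequality in (1) gives

‖v_j−B·3^{−j}(a_j,b_j,1,0)‖≤G+2D.  (3)

We claim that

B·3^{−τ}≤G+3D.  (4)

Suppose not. For j≤min(n,τ), inequality (3) and v_j≥0 force a_j,b_j≥0. If j<min(n,τ) and rule j tests counter 1 for zero, then X_j≤e_j≤D, so (3) forces a_j=0. The same holds for counter 2.

The first min(n,τ) rules thus form a genuine computation, and so n<τ. But then (3) gives

D≥z_n≥W_n≥B·3^{−n}−G−2D>D,

a contradiction. This proves (4).

By (2) and (4), P≤κ(G+D), where κ=3^{τ+3}. Moreover, G is zero in the first round, and later it is at most the value of D in the previous round. Summing over the rounds that have made their last pay gives ΣP≤2κΣD. These rounds therefore earn total credit at most (1−δ)ΣP, where δ=1/(2κ).

Now take any prefix with m≥1 pays, and let Π be the sum of the data totals at these pays. Its cost is at least Π+2m. Cashing occurs only after the last pay of a round, so the prefix contains at most (1−δ)Π cash operations. Its average is at least

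(Π+2m)/((1−δ)Π+m) ≥ 1/(1−δ) > 1.

Hence no run meets the threshold for z. This proves both statements of Theorem 2. ∎

## 7. Proof of Theorem 3

We cancel incorrect zero tests using the identity [x=0]=1−[x≥1]. This is a counting analogue of Jančar's symmetric treatment of incorrect zero tests [13]. To make the remaining contribution an explicit rational number, we run the simulation on Kreweras walks.

### The underlying walk

Put t=75/277. At each step, choose each of

U=(1,1), L=(−1,0), D=(0,−1)

with probability t, and stop with probability 1−3t. Call a word over {U,L,D} *valid* if its walk from the origin stays in ℕ². Let Γ(x,y) be the sum of t^{|w|}x^i y^j over valid words w, where (i,j) is the endpoint of w.

Bousquet-Mélou [14, Theorem 1 and the preceding functional equation] proves that

(xy−t(x+y+x²y²))·Γ(x,y)=xy−R(x)−R(y),

R(x)=1/(2t)−1/x−(1/ω−1/x)·√(1−xω²),

where ω is the power series in t defined by ω=t(2+ω³).

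Since 3t<1, the series Γ converges near (1,1). The value of ω is the least nonnegative root of its equation, namely 3/5. Substitution gives R(1)=47/150 and R′(1)=7/20.

The probability that the stopped word is valid is therefore

(1−3t)Γ(1,1)=1−2R(1)=28/75.

Conditioned on validity, each coordinate of the endpoint has mean

∂_xΓ(1,1)/Γ(1,1)=(1−R′(1))/(1−2R(1))−1=83/112.

### The simulation

Take a deterministic two-counter machine with increment, test-and-decrement and halt instructions, started at (0,0). A deterministic finite automaton reads the random word. It keeps a current instruction and a sign, initially +1. For instructions on counter 1 it expects the following codewords.

| Instruction | Codeword | Effect | Executable | Next instruction | Sign |
|---|---|---|---|---|---|
| increment | UD | (1,0) | always | successor | kept |
| test | UDLL | (−1,0) | iff counter ≥1 | nonzero branch | kept |
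| test | ULD | (0,0) | always | zero branch | kept |
| test | LUD | (0,0) | iff counter ≥1 | zero branch | flipped |

For counter 2, exchange L and D. The three test codewords are prefix-free, so parsing is deterministic. Let s(w) be the final sign if w is exactly a sequence of expected codewords leading to halt. Otherwise put s(w)=0.

Our probabilistic VASS is the product of the random walk with this automaton. When the walk stops after w, it adds 1−s(w) to counter 1 and enters a sink with a zero loop. This update is nonnegative, so the survival probability is still 28/75. The limit-averages are almost surely the counter values in the sink. Consequently E[LimAvg_2]=83/112<1, and

E[LimAvg_1] = 195/112 − (75/28)(1−3t) · Σ_{w valid} t^{|w|}s(w).  (5)

The sum in (5) converges absolutely. Consider a valid word with s(w)≠0 that takes some zero branch while the tested counter is positive. At the first such branch, exchange ULD and LUD. This preserves validity, length and all configurations between codewords, and it reverses the sign. It is an involution, so these words cancel in pairs.

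Every remaining valid word with s(w)≠0 takes zero branches only when the tested counter is zero. There it must use ULD. It therefore spells the true halting computation and has sign +1.

Thus the sum in (5) is positive if the machine halts and zero otherwise. Both strict threshold inequalities hold exactly when the machine halts. ∎
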